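\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bG}{\mathbf G}
\newcommand{\fG}{\mathfrak G}
\newcommand{\pa}{\partial}
\newcommand{\git}{/\!\!/}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\pure}{\mathrm{pure}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

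\title{Elliptic spin Calogero-Moser systems are not superintegrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Reshetikhin's conjecture that the elliptic spin Calogero-Moser system is Liouville integrable but not superintegrable. The result holds for every semisimple Lie algebra, every elliptic curve, any number of spins and every symplectic leaf, singular strata included. On a phase space of dimension $2n$, all meromorphic first integrals are in involution, and the Hamiltonian is not a function of fewer than $n$ action variables, even locally. In the compact real form of the one-spin system, the closure of almost every trajectory has dimension $n$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1} In a spin Calogero-Moser system \cite{GH} the coupling constants of the interacting particles are dynamical variables. For a semisimple Lie algebra $\g$ the Hamiltonian is
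\begin{equation}\label{CM}
H=\frac12(p,p)-\sum_{\alpha>0}V(\alpha(q))\,\mu_\alpha\mu_{-\alpha}.
\end{equation}
Here $q,p$ lie in a Cartan subalgebra, and $\mu$ lies in a coadjoint orbit, reduced at zero by the Cartan subgroup. For rational and trigonometric $V$ there are many more first integrals than Liouville integrability requires. Reshetikhin proved the superintegrability of these systems \cite{R1} and extended it to two-sided systems \cite{R2} and to chains with many spins \cite{R3}. Non-generic leaves and singular strata are studied in \cite{FF}\cite{CJRX}\cite{MZ}.

The system with $V=\wp$ was solved for $\mathfrak{gl}_N$ by Krichever, Babelon, Billey and Talon \cite{KBBT}\footnote{We mean their reduced phase space, on which the global symmetry of the spin vectors has been divided out.}. Together with its many-spin versions, it is a Hitchin system on a punctured elliptic curve \cite{Ma}\cite{Nek}\cite{ER}. Li and Nie proved Liouville integrability on generic leaves for all simple $\g$ \cite{LN}. In the Conclusion of \cite{R2}, Reshetikhin conjectured that superintegrability is lost in the elliptic deformation. This paper proves the conjecture.

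\subsection*{2} We use the notion of superintegrability from \cite{N}\cite{R2}. A Hamiltonian $H$ on a symplectic manifold $\cM$ of dimension $2n$ is superintegrable if there are Poisson projections
\[
\cM\to\mathcal P\to\mathcal B,\qquad \dim\mathcal P=2n-k,\quad \dim\mathcal B=k<n,
\]
such that $H$ is a function on $\mathcal B$ and functions on $\mathcal B$ commute with functions on $\mathcal P$. Then $H$ has more than $n$ independent first integrals. If the fibers of $\cM\to\mathcal P$ are compact, $H$ depends on only $k$ action variables. We rule out both properties.

\subsection*{3} The systems are defined in section \ref{sys}. The data are a semisimple Lie algebra, an elliptic curve, $m\geq1$ marked points carrying spins, and a symplectic leaf of the spin space. All of them are arbitrary. For $m=1$ the Hamiltonian is (\ref{CM}) with $V=\wp$. For $m=2$ we get an elliptic counterpart of the two-sided system for $G\subset G\times G$ of \cite{R2}.

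\begin{theorem}\label{main}
Let $\cM$ be the phase space of an elliptic spin Calogero-Moser system, $\dim\cM=2n$, and let $\pi:\cM\dashrightarrow B$ be the map with irreducible general fibers defined by the spectral invariants.
\begin{enumerate}
\item The general fibers of $\pi$ are Lagrangian. There are a family $A\to B$ of $n$-dimensional abelian varieties and a generically finite map $\epsilon:\cM\dashrightarrow A$ over $B$ which linearizes the flows of the spectral invariants. The periods $a_\gamma=\oint_\gamma\lambda\,dz$, $\gamma\in H_1(A_b,\CC)$, are action variables.
\item On no open subset of $B$ is $dH$ contained in the span of fewer than $n$ of the forms $da_\gamma$.
\item Every meromorphic first integral of $H$ on a Zariski open subset of $\cM$ is constant along the general fibers of $\pi$. In particular, any two of them Poisson commute, and $H$ is not superintegrable.
\end{enumerate}
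\end{theorem}

Part (1) is known for generic leaves by the works quoted above. We need it on all leaves and include a proof. The main results are parts (2) and (3) and their real counterpart.

\begin{theorem}\label{real}
Consider the compact real form
\[
H=\frac12(p,p)+\sum_{\alpha>0}\wp(\alpha(q))|\mu_\alpha|^2
\]
of the one-spin system, on any stratum $\cM_\RR$ of dimension $2n$. For almost every $y\in\cM_\RR$ the trajectory of $y$ exists for all times, and its closure contains an $n$-dimensional neighborhood of $y$ in the level set of the spectral invariants. Hence on an invariant open subset of $\cM_\RR$ there are at most $n$ independent first integrals of class $C^1$.
\end{theorem}

\subsection*{4} The proof does not compute a monodromy group, as was done for some Hitchin fibrations in \cite{Bar}. Nor does it analyze singular fibers, which is the usual way to verify non-degeneracy \cite{Z}. Instead we show that a resonance splits off a summand of $H^1(A_b)$, and with it a nonzero part $\beta$ of the symplectic form such that $\iota_{X_H}\beta=0$. Since $\beta$ comes from the spectral curve, it is invariant under translations of the momenta. The kernel of $\beta$ is therefore stable under these translations and under commutators, and we show that this forces $\beta=0$. Compactness of the elliptic curve is used for the splitting. In the trigonometric limit $A_b$ acquires a toric part, which need not have a complement.

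Several ingredients are classical. Flows are linearized as in \cite{Gr}. The expression $\sum d\lambda_i\wedge dz_i$ for the symplectic form goes back, in type $A$, to \cite{KP}\cite{BT}, and two-forms attached to zero-cycles go back to \cite{Mu}. The symmetry of the derivative of the period map is due to Donagi and Markman \cite{DM}. Complex summands of the variation of Hodge structure of a compact Lagrangian fibration are studied in \cite{Ba}\cite{Va}. Propagating a degeneracy by the Zariski closure of monodromy is an idea used for Betti maps in \cite{ACZ}.

Section \ref{sys} defines the systems and proves the vanishing of $\beta$. Section \ref{spec} constructs two-forms from the spectral curve and proves part (1) of Theorem \ref{main}. Section \ref{res} proves part (2). Section \ref{dyn} proves part (3) and Theorem \ref{real}. The two Appendices contain the Lax equation and a lemma on Poisson algebras.

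\section{Elliptic spin Calogero-Moser systems}\label{sys}

\subsection{The phase space}
Let $\g$ be a complex semisimple Lie algebra of rank $r$ with adjoint group $G$, Cartan subgroup $T$, Cartan subalgebra $\hh$, roots $\Delta$ and coweight lattice $P^\vee$. We identify $\g^*$ with $\g$ by the Killing form $(\cdot,\cdot)$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, put $h_\alpha=[e_\alpha,e_{-\alpha}]$, and write $x=x_0+\sum_\alpha x_\alpha e_\alpha$ with $x_0\in\hh$.

Let
\[
\uu=\Big\{\mu=(\mu^1,\dots,\mu^m)\in\g^m\ \Big|\ \sum_k\mu^k_0=0\Big\}.
\]
A $T$-invariant function $f(q,p,\mu)$ on $\hh\times\hh\times\g^m$ defines the vector field $X_f$:
\begin{equation}\label{Ham}
\dot q=\nabla_pf,\qquad \dot p=-\nabla_qf,\qquad \dot\mu^k=[\mu^k,\nabla_{\mu^k}f].
\end{equation}
These fields preserve the constraint and make the GIT quotient $\uu\git T$ a Poisson variety. By a {\it symplectic leaf} $\cS$ we mean the locus, assumed nonempty, where an irreducible closed Poisson subvariety of $\uu\git T$ is smooth and symplectic. This covers all strata of all reductions $(\cO_1\times\dots\times\cO_m)\git T$. Casimir functions are constant on $\cS$, and hence so are the eigenvalues of $\ad\mu^k$.

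We represent general points of $\cS$ by points of closed $T$-orbits in $\uu$. The flows (\ref{Ham}) respect this choice. Indeed, they preserve dimensions of orbits, and the closed orbit is the only orbit of least dimension in its fiber.

Let $E=\CC/\Lambda$, and let $\sigma,\zeta,\wp$ be the Weierstrass functions, with $\zeta(z+\ell)=\zeta(z)+\eta_\ell$ for $\ell\in\Lambda$. Fix $z_1,\dots,z_m\in\CC$ representing distinct points of $E\setminus\{0\}$. The lattice $\Lambda\otimes P^\vee$ acts on $\hh\times\hh\times\cS$ by
\begin{equation}\label{lat}
\ell\otimes\xi:\ (q,p,\mu^k)\mapsto\big(q+\ell\xi,\ p,\ \Ad(e^{\eta_\ell z_k\xi})\mu^k\big).
\end{equation}
Here we use that $T^m$ acts by Hamiltonian flows and so preserves $\cS$. The quotient is $\overline\cN\times\hh$, where $\overline\cN$ is a flat bundle with fiber $\cS$ and structure group $T^m$ over the abelian variety $\hh/(\Lambda\otimes P^\vee)$. By GAGA it is an algebraic symplectic variety. In orthonormal coordinates its symplectic form is
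\[
\omega=\sum_idq_i\wedge dp_i+\omega_\cS,\qquad \iota_{X_f}\omega=df .
\]

\subsection{The Hamiltonians}
Put $\Phi(x,z)=\sigma(x+z)/(\sigma(x)\sigma(z))$. The Lax operator is
\[
L(z)=p+\sum_k\mu_0^k\,\zeta(z-z_k)+\sum_{k,\alpha}\mu^k_\alpha\,\Phi(\alpha(q),z-z_k)\,e_\alpha .
\]
It has residue $\mu^k$ at $z_k$ and satisfies $L(z+\ell)=\Ad(e^{\eta_\ell q})L(z)$. Thus $\ad L$ is a meromorphic endomorphism of the bundle $\mathcal V_q$ on $E$ with fiber $\g$ and multipliers $\Ad(e^{\eta_\ell q})$. The transformation (\ref{lat}) conjugates $L(z)$ by $e^{\eta_\ell z\xi}$. So the pair $(\mathcal V_q,\ad L)$ depends, up to isomorphism, only on a general point of $\overline\cN\times\hh$, and it does so algebraically.

The {\it spectral invariants} are the rational functions $I(L(w))$, where $I\in\CC[\g]^G$ and $w\in E\setminus\{z_1,\dots,z_m\}$. The Hamiltonian of the system is
\[
H=\tfrac12(L(0),L(0)).
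\]
For $m=1$ it differs from (\ref{CM}) by a constant, because $\Phi(x,z)\Phi(-x,z)=\wp(z)-\wp(x)$. The poles of $H$ lie on the walls $\alpha(q)\in\Lambda$. Removing the poles, we get the phase space $\cM=\cN\times\hh$, where $\cN$ is open in $\overline\cN$.

The following Lax equation is standard, see \cite{Nek}\cite{LX}. We verify it in Appendix \ref{AppLax}.

\begin{proposition}\label{Lax}
Let $f=I(L(w))$ and $\xi=\nabla I(L(w))$. Along $X_f$ we have $\dot q=\xi_0$ and $\dot L=[M,L]$, where
\[
M(z)=\xi_0\,\zeta(z-w)+\sum_\alpha\xi_\alpha\,\Phi(\alpha(q),z-w)\,e_\alpha .
\]
In particular, the spectral invariants Poisson commute.
\end{proposition}

\subsection{Integral invariants}
We call a rational two-form on $\cM$ {\it admissible} if it can be written as
\[
\beta=\sum_idp_i\wedge\theta_i+\beta_0,
\]
where $\theta_i$ and $\beta_0$ are pulled back from $\cN$. For example, $\omega$ is admissible.

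For $\chi\in(\CC^*)^m$ put
\[
\mu_{\alpha,\chi}=\sum_k\chi_k\mu^k_\alpha,\qquad S_{\alpha,\chi}=\mu_{\alpha,\chi}\,\mu_{-\alpha,\chi^{-1}} .
\]
The next lemma is proved in Appendix \ref{AppFin}.

\begin{lemma}\label{fin}
Let $\chi:\Lambda\to(\CC^*)^m$ be a homomorphism with pairwise distinct components. Let $\cA\subset\CC[\uu]^T$ be the Poisson subalgebra generated by the Casimir functions $I(\mu^k)$ and the functions $S_{\alpha,\chi(\ell)}$, $\alpha>0$, $\ell\in\Lambda$. Then $\CC[\uu]^T$ is a finite $\cA$-module. Hence the fields $X_f$, $f\in\cA$, span the tangent space at a general point of every leaf.
\end{lemma}

\begin{proposition}\label{rig}
If $\beta$ is a closed admissible two-form and $\iota_{X_H}\beta=0$, then $\beta=0$.
\end{proposition}

\begin{proof}
We work on $\hh\times\hh\times\cS$ and make the canonical change of variables
\[
P=p-\sum_k\zeta(z_k)\mu_0^k,\qquad \nu^k=\Ad(e^{-\zeta(z_k)q})\mu^k .
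\]
The form $\beta$ keeps its shape: it has no terms $dP_i\wedge dP_j$, and its coefficients do not depend on $P$. The Hamiltonian becomes $H=\frac12(P,P)+W(q,\nu)$, with
\[
W=\sum_{\alpha>0}\sum_{k,l}\nu^k_\alpha\nu^l_{-\alpha}\,\phi_k(\alpha(q))\,\phi_l(-\alpha(q)),\qquad \phi_k(x)=e^{\zeta(z_k)x}\Phi(x,-z_k).
\]
The function $\phi_k$ has residue $1$ at $0$ and satisfies $\phi_k(x+\ell)=\chi_k(\ell)\phi_k(x)$ for a character $\chi_k$ of $\Lambda$. These characters are distinct, since otherwise some $\phi_k/\phi_l$ would be an elliptic function with a single simple pole.

We have $X_H=\sum_iP_i\,\pa_{q_i}+X_W$, and $X_W$ does not depend on $P$. So $\pa_{q_i}$ and $X_W$ lie in $\ker\beta$. As $\beta$ is closed, its coefficients do not depend on $q$ either.

Near a general point of the wall $\alpha(q)=\ell$, put $x=\alpha(q)-\ell$ and $S=S_{\alpha,\chi(\ell)}$. Then
\[
W=-\frac{S(\nu)}{x^2}+\frac{S'(\nu)}{x}+\text{holomorphic terms}
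\]
for some function $S'$. Let $\pa_\alpha$ be the derivative in $P$ along $h_\alpha$. The coefficients of $x^{-3}$ and $x^{-2}$ in $X_W$ are $-2S\pa_\alpha$ and $S'\pa_\alpha-X_S$, and both lie in $\ker\beta$. If $S\not\equiv0$ on $\cS$, it follows that $X_S\in\ker\beta$. If $S\equiv0$, this is trivially true.

The kernel of a closed form is stable under commutators. By Lemma \ref{fin} it contains $T\cS$. Thus only the terms $dP_i\wedge dP_j$ can occur in $\beta$, and they are absent.
\end{proof}

\section{Two-forms and the spectral curve}\label{spec}

\subsection{The spectral curve}
Let $\CC(B)$ be the algebraic closure in $\CC(\cM)$ of the field generated by the spectral invariants. The map $\pi:\cM\dashrightarrow B$ has irreducible general fibers $\cM_b$. We replace $B$ by a smooth dense open subset whenever necessary.

For a fixed $w$ and large generic $p$, the eigenvalues of $\ad L(w)$ are close to $0$, with multiplicity $r$, and to the distinct numbers $\alpha(p)$. So the curve
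\[
\lambda^{-r}\det(\lambda-\ad L(z))=0
\]
is reduced at a general point of $\cM$. Its smooth projective model $C_b$, possibly disconnected, depends only on $b\in B$. Let $\cC\to B$ be the family of these curves and $J\to B$ the family of their Jacobians.

The form $\Omega=d\lambda\wedge dz$ is holomorphic on $\cC$. Indeed, along a divisor lying over $z=z_k$ and dominating $B$, the function $(z-z_k)\lambda$ is regular. Its value there is an eigenvalue $\lambda_0$ of $\ad\mu^k$, hence a constant, and
\begin{equation}\label{pole}
\Omega=d\big((z-z_k)\lambda-\lambda_0\big)\wedge\frac{dz}{z-z_k}
\end{equation}
is regular. So each $\delta\in T_bB$ gives a holomorphic one-form $\upsilon(\delta)=\delta\lambda\,dz$ on $C_b$, the contraction of $\Omega$ with a lift of $\delta$. For a locally constant family of cycles $\gamma$, the period $a_\gamma=\oint_\gamma\lambda\,dz$ is defined up to a constant, and $da_\gamma=\oint_\gamma\upsilon$.

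\subsection{The two-form of a section}
Let $Z\dashrightarrow\cM$ be a dominant rational map and $s:Z\dashrightarrow J$ a rational map over $B$. Locally, choose a basis $\gamma_j$ of $H_1(C_b,\mathbb Z)$ and write $s=\sum_j\vartheta_j\gamma_j$ with real functions $\vartheta_j$. Define the closed form
\[
\Omega(s)=\sum_jda_{\gamma_j}\wedge d\vartheta_j .
\]

After a generically finite extension of $Z$, the map $s$ is represented by a divisor $\sum_in_ix_i$. We can take the maps $x_i:Z\dashrightarrow\cC$ not to lie identically over the marked points. Then
\begin{equation}\label{sum}
\Omega(s)=\sum_in_i\,x_i^*\Omega .
\end{equation}
To see this, choose a chain $\Gamma$ with boundary $\sum n_ix_i$ avoiding the poles of $\lambda$. For the corresponding lift $\vartheta$ we have
\[
d\int_\Gamma\lambda\,dz=\sum_in_i\,x_i^*(\lambda\,dz)+\int_\Gamma\upsilon,\qquad \int_\Gamma\upsilon=\sum_j\vartheta_j\,da_{\gamma_j},
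\]
and (\ref{sum}) follows by applying $d$. In particular, $\Omega(s)$ is a rational form on $Z$.

Let $D$ be a prime divisor on a smooth model of $Z$ which dominates $\cN$. We work near a general point of $D$. A rational form $\beta$ on $Z$ is {\it tame along $D$} if one of the following holds.
\begin{enumerate}
\item[(a)] The map $p$ is regular along $D$, and so is $\beta$.
\item[(b)] The map $p$ has a pole along $D$. If $t$ is a coordinate $p_i$ with a pole of highest order, then $\beta/t$ is a logarithmic form. Its value along $D$ lies in the ideal generated by the logarithmic forms $dp_i/t$.
\end{enumerate}
A form is {\it tame} if it is tame along all such $D$. Under a generically finite map, a basis of logarithmic forms at the general point of a divisor pulls back to a basis. Also, a form is regular exactly when it is logarithmic with zero residue. Hence tameness can be checked after a generically finite extension of $Z$.

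\begin{lemma}\label{tame}
The forms $\Omega(s)$ are tame. A tame two-form on $\cM$ is admissible.
\end{lemma}

\begin{proof}
By (\ref{sum}) it suffices to consider $d\lambda\wedge dz$, where $z:Z\dashrightarrow E$ and $\lambda$ is an eigenvalue of $\ad L(z)$. Let $u=0$ be a local equation of $D$. Since $D$ dominates $\cN$, the variables $q,\mu$ are regular along $D$ and take general values. The map $z$ is regular too.

Suppose $p$ is regular. If $z(D)$ is not a marked point, $\lambda$ is regular. If $z(D)=z_k$, then $d\lambda\wedge dz$ is regular by (\ref{pole}).

Suppose $p$ has a pole. If $z(D)$ is not a marked point, then $L(z)/t=p/t+O(u)$. Hence $\lambda=\alpha(p)+utg$ with $g$ regular and $\alpha\in\Delta\cup\{0\}$. So $t^{-1}d\lambda\wedge dz$ is logarithmic and agrees with $t^{-1}d\alpha(p)\wedge dz$ along $D$. If $z(D)=z_k$, then $(z-z_k)L(z)=O(ut)$, so $(z-z_k)\lambda=utg$ with $g$ regular. Now
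\[
t^{-1}d\lambda\wedge dz=t^{-1}d(utg)\wedge\frac{dz}{z-z_k}
\]
is a logarithmic form vanishing along $D$. This proves the first claim.

Let $\beta$ be tame on $\cM$. Expand it in the forms $dp_i$ and a basis of rational one-forms on $\cN$. By (a), the coefficients are polynomials in $p$ over $\CC(\cN)$. Apply (b) to the hyperplane at infinity in $p$, where the $dp_i/t$ and the forms on $\cN$ give a logarithmic basis. The coefficients of terms with two, one and no factors $dp_i$ have degrees at most $-1$, $0$ and $1$ respectively. Finally, the condition on the ideal removes the linear part of the last coefficients.
\end{proof}

\subsection{Liouville integrability}
Let $\psi$ be a meromorphic eigenvector of $\ad L$ on $C_b$, viewed as a section of $z^*\mathcal V_q$. The class of its divisor depends only on the point of $\cM$, and its degree on each component of $C_b$ depends only on $b$. Multiply this class by a suitable integer $N>0$. Then subtract on each component a multiple of the preimage of a fixed point of $E$, so that all degrees become zero. We obtain a rational map $\epsilon_0:\cM\dashrightarrow J$ over $B$.

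\begin{lemma}\label{lin}
For a spectral invariant $f$, the vector $d\epsilon_0(X_f)\in\Lie J_b$ is constant along $\cM_b$. For $\delta\in T_bB$,
\[
\langle\upsilon(\delta),d\epsilon_0(X_f)\rangle=-N\,df(\delta).
\]
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{Lax}. At a general point, the points $x\in C_b$ over $w$ correspond to the roots $\alpha_x$ of the Cartan subalgebra $\mathfrak c$ containing $L(w)$. We have $\xi\in\mathfrak c$. The numbers $\alpha_x(\xi)$ are constant along $\cM_b$, because the conjugacy class of $L(w)$ is.

The Lax equation gives $\dot\psi-[M,\psi]=\kappa\psi$ for a scalar $\kappa$. Since $\dot q=\xi_0$, the left side has the same multipliers as $\psi$. So $\kappa$ is a meromorphic function on $C_b$. Locally write $\psi=g\psi_0$ with $\psi_0$ holomorphic and nowhere zero. Then $\kappa-\dot g/g$ is regular, except for the polar parts $-\alpha_x(\xi)/(z-w)$ at the points $x$ over $w$. Let $\sum n_ix_i$ be the divisor of $\psi$ and $\phi$ a holomorphic one-form. The residue theorem for $\kappa\phi$ gives
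\[
\sum_in_i\,\phi(\dot x_i)=-\sum_x\alpha_x(\xi)\,\frac{\phi}{dz}(x).
\]
This proves the first claim.

Now take $\phi=\delta\lambda\,dz$ and lift $\delta$ to $\cM$. Then $\delta\lambda(x)=\alpha_x(Y)$, where $Y$ is the orthogonal projection of $\delta L(w)$ to $\mathfrak c$. The right side equals $-\sum_x\alpha_x(\xi)\alpha_x(Y)=-(\xi,\delta L(w))=-df(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
By Lemma \ref{lin}, $\iota_{X_H}\Omega(\epsilon_0)=N\,dH$. By Lemma \ref{tame}, $\Omega(\epsilon_0)$ is admissible. Proposition \ref{rig} therefore gives $\Omega(\epsilon_0)=N\omega$. The left side vanishes on the fibers of $\pi$, so the general fibers are isotropic. They are coisotropic by Proposition \ref{Lax}. Thus $\dim B=n$, and the fields $X_f$ span the tangent spaces of the fibers.

By Lemma \ref{lin}, $d\epsilon_0$ maps these tangent spaces isomorphically onto a fixed subspace of $\Lie J_b$. Hence $\epsilon_0(\cM_b)$ is dense in a translate of an $n$-dimensional abelian subvariety $A_b$. These form an abelian subscheme $A\subset J$. Choose a homomorphism $J\to A$ which is multiplication by a positive integer on $A$, and let $\epsilon$ be its composition with $\epsilon_0$. Then $\epsilon$ is dominant and generically finite, and for some integer $c>0$
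\begin{equation}\label{key}
\langle\upsilon(\delta),d\epsilon(X_f)\rangle=-c\,df(\delta).
\end{equation}
As before, $\Omega(\epsilon)=c\,\omega$. So the periods over cycles in $A_b$ are action variables.
\end{proof}

From now on $\upsilon(\delta)$ is regarded as a one-form on $A_b$. By (\ref{key}), $\upsilon$ is an isomorphism from $T_bB$ onto the space of holomorphic one-forms on $A_b$.

\section{Absence of resonances}\label{res}

\subsection{The local system}
Let $\VV$ be the local system $H^1(A_b,\CC)$ and $F\subset\VV$ its Hodge subbundle. Locally the periods form a $\VV$-valued function $a$, and we identify $TB$ with $F$ by $da=\upsilon$. Let $\overline\nabla_\delta:F\to\VV/F$ be induced by the flat connection. The equation $d(da)=0$ gives the symmetry
\begin{equation}\label{cubic}
\overline\nabla_\delta\,\delta'=\overline\nabla_{\delta'}\,\delta .
\end{equation}

Let $\bG$ be the identity component of the Zariski closure of the monodromy group. Let $B'\to B$ be the finite Galois cover on which the monodromy is its intersection with $\bG$. We use two facts about polarized integral variations of Hodge structure on algebraic varieties.

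\begin{enumerate}
\item[(D)] Over $B'$, $\VV$ is a direct sum of irreducible local systems $\VV_i$ compatible with the Hodge decomposition. A polarizable complex variation on an irreducible local system is unique up to a shift of the grading \cite[1.12--1.13]{D2}.
\item[(A)] For $b$ outside a countable union of proper analytic subsets, $\bG$ is a normal subgroup of the Mumford-Tate group of $\VV_b$ \cite[Theorem 1]{An}. So the Hodge decomposition induces a grading $\fG=\fG^{-1}\oplus\fG^0\oplus\fG^1$ of $\fG=\Lie\bG$, where $\fG^0\oplus\fG^1$ stabilizes $F_b$.
\end{enumerate}

Put $F_i=F\cap\VV_i$. Call $\VV_i$ {\it pure} if $F_i=0$ or $F_i=\VV_i$, and {\it mixed} otherwise. Let $\VV^\pure$ and $\VV^\mix$ be the sums of the pure and of the mixed summands.

\begin{lemma}\label{mult}
Each mixed summand occurs with multiplicity one, and the projector onto it is a complex linear combination of endomorphisms of $A$ over $B'$. The local system $\VV^\pure$ is trivial. It is $H^1$ of a constant isogeny factor $A_0\times B'$ of $A$ over $B'$.
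\end{lemma}

\begin{proof}
If $\delta\in F_j$, $\delta'\in F_i$ and $i\neq j$, the two sides of (\ref{cubic}) lie in different summands, so both vanish. Thus the linear map $\delta\mapsto\overline\nabla_\delta|_{F_i}$ vanishes on all $F_j$ with $j\neq i$. For a mixed $\VV_i$ this map is not identically zero, since $\VV_i$ is irreducible.

Suppose that $\VV_i$ is mixed and that $\VV_j$, $j\neq i$, is isomorphic to $\VV_i$ or to its dual. By (D), the maps for $i$ and $j$ have the same kernel. This kernel contains all the $F_l$, a contradiction. As $\VV$ is self-dual, every mixed summand is self-dual and has multiplicity one.

A pure summand is isotropic for the polarization, so it is dual to another summand. Therefore the mixed summands are exactly the self-dual ones of multiplicity one. This description is invariant under automorphisms of $\CC$. So $\VV^\mix$ and $\VV^\pure$ are defined over $\QQ$.

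The flat endomorphisms of $\VV^\mix$ are spanned by the projectors, so they all preserve the Hodge decomposition. They are also spanned by the rational flat endomorphisms, which therefore come from endomorphisms of $A$ up to isogeny \cite[4.4.3]{D1}. On $\VV^\pure$ the Hodge decomposition is flat. The monodromy there is unitary and integral, hence finite, and it is trivial because $\bG$ is connected.
\end{proof}

\subsection{A resonance gives a projector}
The next proposition uses only the family $A\to B$ and the closed isomorphism $\upsilon$. So it applies to any Hamiltonian of an algebraically completely integrable system with abelian fibers.

\begin{proposition}\label{proj}
Suppose that on an open subset of $B$ the form $dH$ lies in the span of $da_{\gamma_1},\dots,da_{\gamma_l}$, with $l<n$. Then there is a flat projector $e$ of $\VV$, defined over $B$, such that
\[
0\neq eF\subset F,\qquad dH|_{eF}=0 .
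\]
Over $B'$, it is either
\begin{enumerate}
\item[(i)] a sum of projectors onto mixed summands, or
\item[(ii)] the projector, orthogonal for the Hodge metric, onto a flat subbundle of $F\cap\VV^\pure$.
\end{enumerate}
\end{proposition}

\begin{proof}
Discarding some cycles, we may assume that the $da_{\gamma_j}$ are independent on a small ball, which we lift to $B'$. Regard $\gamma_j$ as a functional on $\VV$, so that $da_{\gamma_j}$ is its restriction to $F$. Put $U=\bigcap_j\ker\gamma_j$. Then $U\cap F$ has rank $n-l>0$ on the ball, and $dH$ vanishes on it.

Take a point $b$ of the ball as in (A). By analytic continuation,
\[
dH\wedge da_{g\gamma_1}\wedge\dots\wedge da_{g\gamma_l}=0\quad\text{at }b
\]
for every $g$ in the monodromy group. This condition is algebraic in $g$, so it holds for all $g\in\bG$. Hence $dH$ vanishes on $gU\cap F_b$ whenever this space has dimension $n-l$. Let $\cD\subset F_b$ be the sum of all such spaces. It contains $U\cap F_b$, it is annihilated by $dH$, and it is invariant under the stabilizer of $F_b$ in $\bG$.

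In particular $\fG^0\cD\subset\cD$. We also have $\fG^1F_b=0$, $\fG^{-1}\fG^{-1}\VV_b=0$ and $[\fG^1,\fG^{-1}]\subset\fG^0$. So $\cD\oplus\fG^{-1}\cD$ is a $\bG$-submodule of $\VV_b$, and it meets $F_b$ in $\cD$. By Lemma \ref{mult}, this submodule either contains a mixed summand $\VV_i$ or lies in $\VV^\pure$. In the first case $dH|_{F_i}=0$ at $b$. In the second case $U\cap F_b\subset\VV^\pure$.

These are finitely many analytic conditions on $b$. By Baire's theorem one of them holds on the whole ball. If $dH|_{F_i}\equiv0$, let $e$ project onto the sum of all mixed summands with this property. Otherwise $U\cap F=U\cap(F\cap\VV^\pure)$ is a nonzero flat subbundle annihilated by $dH$. Then let $e$ project onto the span of all flat sections of $F\cap\VV^\pure$ annihilated by $dH$. In both cases $e$ is invariant under the Galois group of $B'\to B$, because $H$ is a function on $B$.
\end{proof}

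\subsection{Proof of Theorem \ref{main}, part (2)}
Suppose the statement is false, and let $e$ be given by Proposition \ref{proj}. Let $\vartheta$ be a local lift of $\epsilon$ to $H_1(A_b,\RR)$. The two-form
\[
\beta=\langle e\,da\wedge d\vartheta\rangle
\]
is closed and is well defined on a Zariski open subset of $\cM$. Since $eF\subset F$, formula (\ref{key}) gives
\[
\beta(X_f,\delta)=c\,df(e\,\pi_*\delta)
\]
for every spectral invariant $f$ and every tangent vector $\delta$. Thus $\beta\neq0$ and $\iota_{X_H}\beta=0$. We show that the pullback of $\beta$ to $Z=\cM\times_BB'$ is rational and tame. Then $\beta$ is admissible by Lemma \ref{tame}, which contradicts Proposition \ref{rig}.

In case (i), $e=\sum_jc_j\varphi_j^*$ for endomorphisms $\varphi_j$ of $A$ over $B'$. So $\beta=\sum_jc_j\,\Omega(\varphi_j\circ\epsilon)$ is rational and tame.

In case (ii), choose a flat basis $\phi_i$ of the image of $e$. The $\phi_i$ are holomorphic one-forms on $A_0$, and
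\[
\beta=\sum_ida_{\gamma_i}\wedge\epsilon^*\phi_i,\qquad \gamma_i\in H_1(A_0,\CC).
\]
The forms $\epsilon^*\phi_i$ are regular on every smooth model of $Z$, since rational maps from smooth varieties to $A_0$ are regular. It remains to check that $da_\gamma$ is rational and tame for $\gamma\in H_1(A_0,\CC)$.

Consider the tautological map $s:Z\times A_0\dashrightarrow J$, given by a homomorphism with finite kernel from $A_0\times B'$ to $A$. By Lemma \ref{tame}, $\Omega(s)$ is tame along every divisor $D\times A_0$ with $D$ dominating $\cN$. Contract it with the constant vector field on $A_0$ given by the image of $\gamma$ in $\Lie A_0$. The result is $-da_\gamma$. This field is tangent to $D\times A_0$ and annihilates $p$, so the contraction preserves tameness. Hence $da_\gamma$ is tame along $D$. \qed

\section{First integrals and real trajectories}\label{dyn}

\subsection{Closures of trajectories}
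Choose Zariski open subsets $\cM^\circ\subset\cM$ and $A^\circ\subset A$ such that $\epsilon:\cM^\circ\to A^\circ$ is a finite \'etale covering. For $y\in\cM^\circ$ put $b=\pi(y)$ and $v=d\epsilon(X_H)\in\Lie A_b$. Call $y$ {\it resonant} if $v$ lies in the complex span of fewer than $n$ integral cycles of $A_b$.

The isomorphism $\Lie A_b\simeq T_b^*B$ dual to $\upsilon$ sends $\gamma$ to $da_\gamma$ and $v$ to $-c\,dH$. By part (2) of Theorem \ref{main}, the resonant points lie in a countable union of locally closed complex analytic subsets of positive codimension.

\begin{lemma}\label{clos}
Let $y\in\cM^\circ$ be non-resonant and $\tau\in\CC^*$. Suppose that the trajectory $y(t)$ of $\tau X_H$ through $y$ exists in $\cM$ for all real $t$. Then its closure contains a real analytic submanifold of $\cM_b$ through $y$, whose tangent space spans $T_y\cM_b$ over $\CC$.
\end{lemma}

\begin{proof}
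Let $\TT\subset A_b$ be the closure of the real one-parameter subgroup generated by $\tau v$. Its Lie algebra contains $\tau v$ and is spanned by integral cycles. So it spans $\Lie A_b$ over $\CC$. Outside a discrete set of times $y(t)$ lies in $\cM^\circ$, and there $\epsilon(y(t))=\epsilon(y)+t\tau v$ by analytic continuation.

Take a small ball $O$ around $\epsilon(y)$ in $\epsilon(y)+\TT$. Its preimage in $\cM^\circ$ consists of finitely many copies $O_j$ of $O$. The image of the trajectory is dense in $O$. So the closure of the trajectory contains a nonempty open subset of some $O_j$, and this subset contains a point $y(t_0)$. The flow for time $-t_0$ preserves the trajectory and covers a translation by an element of $\TT$. It carries a neighborhood of $y(t_0)$ in $O_j$ to the required submanifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
Let $f$ be a meromorphic first integral, and shrink $\cM^\circ$ so that it lies in the domain of $f$. Take a non-resonant $y$ at which $f$ is holomorphic. The complex line $\epsilon(y)+tv$ leaves $A^\circ$ only for a discrete set of $t\in\CC$. Some real line $\RR\tau$ avoids this set, and it lifts to a complete trajectory in $\cM^\circ$. The function $f$ is constant along this trajectory. By Lemma \ref{clos}, $df$ vanishes on $T_y\cM_b$. Such points $y$ are dense, so $f$ is constant along the general fibers. These fibers are Lagrangian, and the remaining claims follow.
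\end{proof}

\subsection{The compact real form}
Let $m=1$ and $\Lambda=\overline\Lambda$. Let $K\subset G$ be the compact form, whose Lie algebra is given by $\mu_{-\alpha}=-\overline{\mu_\alpha}$ and $\mu_0\in i\hh_\RR$. Let $\cS_\RR$ be a connected stratum \cite{SL} of the reduction at zero of a $K$-orbit $\cO$ by $T\cap K$. The flows of real invariant polynomials act transitively on $\cS_\RR$. Hence its Zariski closure is an irreducible Poisson subvariety, and $\cS_\RR$ is open in the real locus of the corresponding leaf $\cS$. The Liouville volume of $\cS_\RR$ is finite, since it is the integral of a bounded form over a bounded semialgebraic section in $\cO$.

The phase space $\cM_\RR\subset\cM$ consists of the points with $q,p\in\hh_\RR$ and $\mu\in\cS_\RR$. It is open in the real locus of $\cM$. So complex analytic subsets of positive codimension meet it in sets of measure zero.

\begin{proof}[Proof of Theorem \ref{real}]
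We first show that almost all trajectories are complete. Fix an upper bound for $H$. Then $p$ is bounded and $|\mu_\alpha|\leq\mathrm{const}\cdot\operatorname{dist}(\alpha(q),\Lambda)$. A trajectory can cease to exist only by reaching a wall $\alpha(q)\in\Lambda$ with $\mu_\alpha\not\equiv0$ on $\cS_\RR$. At points which reach such a wall within time $\varepsilon$, both $\operatorname{dist}(\alpha(q),\Lambda)$ and $|\mu_\alpha|$ are $O(\varepsilon)$. These points form a set of volume $o(\varepsilon)$, because $\{\mu_\alpha=0\}$ has measure zero in $\cS_\RR$. The flow preserves volume, so the points which reach a wall within time $t$ form a set of volume at most $(t/\varepsilon+1)\,o(\varepsilon)$. This volume is therefore zero. The same argument applies to negative times.

Thus Lemma \ref{clos} applies with $\tau=1$ to almost every $y\in\cM_\RR$. The submanifold it provides lies in $\cM_\RR\cap\cM_b$. It is totally real, and its tangent space spans $T_y\cM_b$. So it has dimension $n$ and coincides with $\cM_\RR\cap\cM_b$ near $y$. Every continuous first integral defined on an invariant neighborhood of $y$ is constant on it. Hence the differentials of $C^1$ first integrals span a space of dimension at most $n$ almost everywhere, and so everywhere by continuity.
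\end{proof}

\section{Conclusion}

Several questions remain open.

We treated the quadratic Hamiltonian. Proposition \ref{proj} applies to every function on $B$. To determine which higher Hamiltonians are resonant, one would have to classify the admissible forms $\langle e\,da\wedge d\vartheta\rangle$. We expect them to come only from decompositions of the system into non-interacting parts.

The systems with two types of spins from \cite{KLOZ}, which are related to the two-sided systems of Cartan type in \cite{R2}, are not covered here. Neither are the elliptic spin Ruijsenaars-Schneider systems \cite{KZ}. In the latter case the natural replacement for $\Omega$ is $d\log\lambda\wedge dz$.

Finally, it would be interesting to describe the commutant of the quantum elliptic Hamiltonian with finite dimensional spins. In the trigonometric case superintegrability forces degeneracies of the spectrum. Theorem \ref{real} suggests that the elliptic deformation removes them, apart from those due to discrete symmetries.

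\appendix

\section{The Lax equation}\label{AppLax}

We prove Proposition \ref{Lax}. We have $\nabla_pf=\xi_0$, and $\Phi(-x,-z)=-\Phi(x,z)$ gives $\nabla_{\mu^k}f=-M(z_k)$. So
\[
\dot q=\xi_0,\qquad \dot\mu^k=[M(z_k),\mu^k].
\]
Put $R=\dot L-[M,L]$. It has no pole at $z_k$ by the last formula, and no pole at $w$ because $[\xi,L(w)]=0$. From $M(z+\ell)=\Ad(e^{\eta_\ell q})M(z)+\eta_\ell\dot q$ we get $R(z+\ell)=\Ad(e^{\eta_\ell q})R(z)$. For $\alpha(q)\notin\Lambda$, the component $R_\alpha$ is a holomorphic section of a nontrivial line bundle of degree zero. Hence $R_\alpha=0$.

For the Cartan component we use the identity
\[
\Phi(x,z-w)\Phi(-x,z-z_k)=\Phi(-x,w-z_k)\big(\zeta(z-w)-\zeta(z-z_k)\big)-\frac{d}{dx}\Phi(-x,w-z_k).
\]
Both sides are elliptic in $z$, have the same poles and residues, and vanish at $z=z_k+x$. Substitute the identity into
\[
[M,L]_0=\sum_{k,\alpha}\xi_\alpha\mu^k_{-\alpha}\,\Phi(\alpha(q),z-w)\,\Phi(-\alpha(q),z-z_k)\,h_\alpha .
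\]
The $\zeta$-functions cancel in $R_0$, since $R$ has no poles. The remaining terms of $[M,L]_0$ add up to $-\nabla_qf$. Hence $R_0=\dot p+\nabla_qf=0$. \qed

\section{The Poisson algebra generated by the potential}\label{AppFin}

We prove Lemma \ref{fin}. The algebra $\cA$ is graded. Its part $\cA_+$ of positive degree is stable under brackets with the quadratic generators. Let $Z$ be an irreducible component of the zero set of $\cA_+$ in $\uu$. It suffices to show that all homogeneous $T$-invariants of positive degree vanish on $Z$. Then $\cA_+$ generates an ideal of finite codimension in $\CC[\uu]^T$, and finiteness follows by induction on the degree. The last claim of the lemma follows because a finite map restricted to any irreducible subvariety is generically an immersion.

Let $\Gamma\subset(\CC^*)^m$ be the Zariski closure of the group $\chi(\Lambda)$. For $g\in\Gamma$ and $\alpha\in\Delta$, the function $S_{\alpha,g}$ is a linear combination of the quadratic generators. So it vanishes on $Z$, and its Hamiltonian field is tangent to $Z$. Consider the Zariski open subsets
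\[
R_\alpha=\{g\in\Gamma\mid \mu_{\alpha,g}\not\equiv0\text{ on }Z\}.
\]
The vanishing of $S_{\alpha,g}$ gives
\begin{equation}\label{opp}
R_\alpha\cap R_{-\alpha}^{-1}=\emptyset .
\end{equation}

Let $g\in R_\alpha$. On $Z$, the Hamiltonian field of $S_{\alpha,g}$ equals $\mu_{\alpha,g}Y$, where $Y$ is the linear vector field $\dot\mu^k=g_k^{-1}[\mu^k,e_\alpha]$. So $Y$ preserves the ideal of $Z$. If $\alpha'$ and $\alpha+\alpha'$ are roots, then $Y\mu_{\alpha+\alpha',gg'}$ is a nonzero multiple of $\mu_{\alpha',g'}$. Also $Y^2\mu_{\alpha,g^2g'}=-(\alpha,\alpha)\mu_{-\alpha,g'}$. Therefore
\begin{align}
g\in R_\alpha,\ g'\in R_{\alpha'}\ &\Longrightarrow\ gg'\in R_{\alpha+\alpha'},\label{add}\\
g\in R_\alpha,\ g'\in R_{-\alpha}\ &\Longrightarrow\ g^2g'\in R_\alpha .\label{refl}
\end{align}

Suppose that $g\in R_\alpha$ and $g'\in R_{-\alpha}$, and put $d=gg'$. Applying (\ref{refl}) to $\alpha$ and $-\alpha$, we get by induction $gd^j\in R_\alpha$ and $g'd^j\in R_{-\alpha}$ for all $j\geq0$. Choose $j$ such that $d^{j+1}$ lies in the identity component of $\Gamma$. Then $gd^j\in R_\alpha$ and $gd^{-1}=g'^{-1}\in R_{-\alpha}^{-1}$ lie in the same irreducible component of $\Gamma$. Two nonempty open subsets of this component intersect, which contradicts (\ref{opp}).

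Thus the set of roots with $R_\alpha\neq\emptyset$ contains no pair of opposite roots. By (\ref{add}) it is closed under addition. So it lies in a system of positive roots \cite[VI, \S1.7, Proposition 22]{Bou}. The characters $\chi_k$ are distinct, hence linearly independent, so $\mu^k_\alpha\equiv0$ on $Z$ for all negative $\alpha$ and all $k$. Now $I(\mu^k_0)=I(\mu^k)=0$ for all homogeneous $I\in\CC[\g]^G$ of positive degree, so $\mu_0^k=0$. Thus $Z$ lies in a sum of positive root spaces, where all $T$-invariants of positive degree vanish. \qed

\end{document}
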